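\documentclass[11pt,a4paper,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\title{{\large \textbf{ON THE EXISTENCE OF DIHEDRAL $n$-FLOWS\\ IN EMBEDDED GRAPHS}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent {\small \textbf{Abstract.} Let $\Gamma$ be a multigraph embedded in a closed orientable surface. Goodall, Krajewski, Regts and Vena asked whether the existence of a nowhere-identity $D_{2n}$-flow on $\Gamma$ implies that of a nowhere-identity dihedral $n$-flow. Litjens showed that it does not for $n=3$. We prove that it does for every $n\geq 5$. In fact, if $\Gamma$ has a nowhere-identity flow in any group, then it has a nowhere-identity dihedral $5$-flow, and $5$ is best possible. If $\Gamma$ is bridgeless, then $4$ suffices. Deciding the existence of a nowhere-identity dihedral $n$-flow is shown to be NP-complete for $n=2,3,4$ and polynomial for $n\geq5$. We also disprove a conjecture of Litjens on dihedral $2$-flows, and show that dihedral $n$-flows are counted by a quasi-polynomial.}\\

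\noindent \textbf{Key words:} embedded graph, bidirected graph, dihedral group, flow, nonabelian flow\\
\noindent \textbf{MSC 2010:} 05C10, 05C15, 05C21, 05C22

\section{Introduction}

In an oriented graph, flows modulo $n$ and integer flows bounded by $n$ are interchangeable. This is the content of a theorem of Tutte \cite{tutte}.

\begin{theorem}\label{theorem:tutte}
Every $\Z_n$-flow on an oriented graph is the reduction modulo $n$ of an integer flow whose values have absolute value less than $n$.
\end{theorem}

Once a graph is embedded in an orientable surface, the edges at each vertex are cyclically ordered, and flows may take values in a nonabelian group. The dihedral groups then offer a natural analogue of the pair $\Z_n$, $\Z$. We abbreviate the matrix $\begin{psmallmatrix}\eps&a\\0&1\end{psmallmatrix}$ to $(\eps,a)$, and put
\[
D_{2n}:=\{(\pm1,a)\mid a\in\Z_n\},\quad \D:=\{(\pm1,a)\mid a\in\Z\},\quad \D^{<n}:=\{(\pm1,a)\in\D\mid |a|<n\}.
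\]
A $\D$-flow with values in $\D^{<n}$ is a \textit{dihedral $n$-flow}. Goodall, Krajewski, Regts and Vena \cite{gkrv} raised the question whether, for $n \geq 3$, every embedded graph $\Gamma$ satisfies
\begin{equation}\label{equation:main}
\Gamma\textit{ has a nowhere-identity }D_{2n}\textit{-flow}\iff\Gamma\textit{ has a nowhere-identity dihedral $n$-flow.}
\end{equation}
Reduction modulo $n$ gives the implication from right to left. Litjens \cite{litjens} disproved the converse for $n=3$, and also for the degenerate value $n=2$. On the positive side he treated cubic graphs with special flows or embeddings, among them some embedded snarks. To our knowledge, (\ref{equation:main}) has not been decided for any $n\geq4$.

A bridge is \textit{plane-sided} if deleting it leaves a component of genus zero. Our main result establishes (\ref{equation:main}) for all $n\geq5$.

\begin{theorem}\label{theorem:main}
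For every embedded graph $\Gamma$ and every $n\geq5$, the following are equivalent.
\begin{enumerate}
\item $\Gamma$ has a nowhere-identity dihedral $5$-flow.
\item $\Gamma$ has a nowhere-identity dihedral $n$-flow.
\item $\Gamma$ has a nowhere-identity $D_{2n}$-flow.
\item $\Gamma$ has a nowhere-identity $G$-flow for some group $G$.
\item $\Gamma$ has no plane-sided bridge.
\end{enumerate}
The number $5$ in the first item cannot be lowered.
\end{theorem}

\noindent The only value left is $n=4$, for which we have the following partial answer.

\begin{theorem}\label{theorem:four}
Let $\Gamma$ be an embedded graph.
\begin{enumerate}
\item If $\Gamma$ has no plane-sided bridge, and no $2$-edge-connected component is incident with more than two bridges, then $\Gamma$ has a nowhere-identity dihedral $4$-flow. In particular, every bridgeless embedded graph has one.
\item Statement (\ref{equation:main}) holds for $n=4$ if each $2$-edge-connected component of $\Gamma$ has genus zero or is incident with at most two bridges.
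\end{enumerate}
\end{theorem}

\noindent The first part applies to every snark in every orientable embedding. It therefore contains the existence results for dihedral $4$-flows on snarks and on small cubic graphs in \cite[Section 4.3]{litjens}. We do not settle the case $n=4$ for the remaining graphs.

The proofs rest on the observation that, once the edges carrying a reflection are fixed, a dihedral flow is a flow on a bidirected graph in the sense of Bouchet \cite{bouchet}. This allows us to join two earlier lines of work. One is a theorem of DeVos \cite{devos}, which supplies a $D_6$-flow. The other is the conversion of $\Z_3$-flows on bidirected graphs into integer flows, due to Xu and Zhang \cite{xuzhang}, Cheng, Lu, Luo and Zhang \cite{cllz}, and DeVos, Li, Lu, Luo, Zhang and Zhang \cite{dllzz}. In particular, we do not lift the given $D_{2n}$-flow, which is not always possible \cite[Section 4.2]{litjens}.

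Section \ref{section:def} sets up the translation to bidirected graphs. Section \ref{section:neg} treats $n\leq4$ from the negative side: it answers the complexity questions of \cite{litjens} and disproves the conjecture posed at the end of that paper. In Section \ref{section:pos} we prove Theorems \ref{theorem:main} and \ref{theorem:four} and answer the counting question of \cite{gkrv}. Section \ref{section:fr} lists what remains open.

\section{Definitions and preliminaries}\label{section:def}

Graphs are finite and connected, and may have loops and parallel edges. Numbered references to \cite{litjens} follow the arXiv version.

\subsection{Graph embeddings and flows}

Each edge consists of two half-edges, and $e(h)$ denotes the edge containing the half-edge $h$. An \textit{embedded graph} is a graph $\Gamma=(V,E)$ with a cyclic order of the half-edges at each vertex. This determines a cellular embedding in a closed orientable surface, whose genus we call the genus of $\Gamma$. Connected subgraphs inherit an embedding, and hence have a genus of their own. The \textit{$2$-edge-connected components} of $\Gamma$ are the components left after all bridges are deleted. They are the nodes of a tree whose edges are the bridges.

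Orient the edges arbitrarily, so that each has a head and a tail half-edge. Given $f:E\to G$, let the head of $e$ contribute $f(e)$ and the tail $f(e)^{-1}$. Then $f$ is a \textit{$G$-flow} if at every vertex the contributions, multiplied in cyclic order, give the identity. It is \textit{nowhere-identity} if $f(e)\neq1$ for all $e$. An edge may be reversed at the cost of inverting its value.

We use the following two results.

\begin{lemma}[{\cite[Lemma 3.2]{litjens}}]\label{lemma:plane}
For no group $G$ does an embedded graph with a plane-sided bridge carry a nowhere-identity $G$-flow.
\end{lemma}

\begin{theorem}[{DeVos \cite{devos}; see \cite[Theorem 3.3]{litjens}}]\label{theorem:devos}
Let $G$ be a finite group whose commutator subgroup has more than two elements. Then every embedded graph without a plane-sided bridge has a nowhere-identity $G$-flow.
\end{theorem}

\noindent We apply Theorem \ref{theorem:devos} only to $D_6$, whose commutator subgroup has order $3$.

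\subsection{Bidirected graphs}

Let $A$ be $\Z$ or $\Z_n$. The pairs $(\eps,a)$ with $\eps=\pm1$ and $a\in A$ satisfy
\begin{equation}\label{equation:product}
(\eps,a)(\eps',a')=(\eps\eps',\,a+\eps a'),\qquad(\eps,a)^{-1}=(\eps,-\eps a).
\end{equation}
We call $a$ the \textit{entry} of $(\eps,a)$. The element is a \textit{rotation} if $\eps=1$ and a \textit{reflection} if $\eps=-1$. We write $s:=(-1,0)$.

A \textit{bidirection} $\tau$ gives each half-edge a sign $\tau(h)=\pm1$. A \textit{$\tau$-flow} is a map $a:E\to A$ with
\begin{equation}\label{equation:tau}
\sum_{h\text{ at }v}\tau(h)\,a(e(h))=0\qquad\text{for all }v\in V.
\end{equation}
The $V\times E$ coefficient matrix of this system is the \textit{incidence matrix} of $\tau$. If the two signs on each edge are opposite, then $\tau$-flows are ordinary flows.

Call $R\subseteq E$ \textit{even} if every vertex has even degree in $(V,R)$. Put $\eps_R(e)=-1$ for $e\in R$ and $\eps_R(e)=1$ otherwise. Put $\kappa_R(h)=1$ if $h$ is a head and $\kappa_R(h)=-\eps_R(e(h))$ if $h$ is a tail. At each vertex, list the half-edges in cyclic order as $h_1,\dots,h_d$, from a starting point fixed once and for all, and define
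\begin{equation}\label{equation:tauR}
\tau_R(h_i):=\kappa_R(h_i)\prod_{j<i}\eps_R(e(h_j)).
\end{equation}

\begin{lemma}\label{lemma:dictionary}
Let $R\subseteq E$ and $a:E\to A$. The map $f=(\eps_R,a)$ is a flow if and only if $R$ is even and $a$ is a $\tau_R$-flow. It is nowhere-identity if and only if $a$ has no zero outside $R$.
\end{lemma}
\begin{proof}
By (\ref{equation:product}), a half-edge $h$ of $e$ contributes $(\eps_R(e),\kappa_R(h)a(e))$. So the product at a vertex equals
\[
\Big(\prod_{i}\eps_R(e(h_i)),\ \sum_{i}\tau_R(h_i)\,a(e(h_i))\Big).
\]
The identity is $(1,0)$, and both assertions follow.
\end{proof}

\begin{lemma}\label{lemma:bridge}
In a flow $(\eps_R,a)$, every bridge $e$ carries a rotation with $a(e)\in2A$.
\end{lemma}
\begin{proof}
An even set contains no bridge. Add the equations (\ref{equation:tau}) over the vertices on one side of $e$. Then $e$ has coefficient $\pm1$, and every other edge has coefficient $0$ or $\pm2$.
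\end{proof}

\section{Negative results}\label{section:neg}

Theorem \ref{theorem:main} gives a polynomial-time test for the existence of a nowhere-identity dihedral $n$-flow when $n\geq5$, since the genus of each side of a bridge can be found by tracing faces. Here we show that the problem is NP-complete for $n=2,3,4$. Membership in NP is clear. We reduce from $3$-edge colorability of simple cubic graphs, which is NP-complete \cite{holyer}.

\subsection{The cases $n=3$ and $n=4$}

To \textit{add a handle} at a vertex is to insert two new loops $p,q$ whose half-edges are consecutive and contribute $f(p)f(q)f(p)^{-1}f(q)^{-1}$. For $f(p)=(1,u)$ and $f(q)=s$ this commutator is $(1,2u)$, and for $f(p)=f(q)=s$ it is the identity. Hence, using non-identity elements of $\D^{<3}$, a handle can contribute any rotation with entry $0$, $\pm2$ or $\pm4$. An embedded graph containing a handle has positive genus.

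DeVos \cite{devos} proved the analogue of the next theorem for $D_8$-flows.

\begin{theorem}\label{theorem:np34}
For $n=3$ and for $n=4$, it is NP-complete to decide whether an embedded graph has a nowhere-identity dihedral $n$-flow.
\end{theorem}
\begin{proof}
Let $H$ be a simple cubic graph with any embedding. Subdivide each edge $e$ by a vertex $w_e$, and join $w_e$ by a bridge to a new vertex $z_e$. Add a handle at every $z_e$ and at every vertex of $H$. Call the result $\Gamma_H$.

Suppose that $\Gamma_H$ has a nowhere-identity dihedral $4$-flow. By Lemma \ref{lemma:bridge}, each bridge carries $(1,\pm2)$. Apply the homomorphism $(\eps,a)\mapsto(\eps,a\bmod2)$ onto the Klein four-group. Bridges and handles then contribute nothing, so the two edges into which $e$ was divided have the same image. If that image were trivial, the three edges at $w_e$ would be rotations with entries $\pm2$, which is impossible as $\pm2\pm2\pm2\neq0$. So $H$ has a nowhere-zero $\Z_2\times\Z_2$-flow, that is, a $3$-edge coloring.

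Conversely, take a $3$-edge coloring of $H$. Direct both parts of each edge $e$ towards $w_e$. According to the color of $e$, give them the values
\[
(1,1)\text{ and }(1,1),\qquad(-1,0)\text{ and }(-1,2),\qquad\text{or}\qquad(-1,1)\text{ and }(-1,-1).
\]
In each case their product is $(1,\pm2)$. A value $(1,\pm2)$ on the bridge cancels this at $w_e$, and the handle cancels the bridge at $z_e$. At a vertex of $H$, the product over the three non-loop edges is a rotation with an even entry of absolute value at most $4$, and the handle cancels it. This is a nowhere-identity dihedral $3$-flow, and hence also a dihedral $4$-flow.
\end{proof}

\noindent Every $2$-edge-connected component of $\Gamma_H$ has positive genus, so $\Gamma_H$ has a nowhere-identity $D_6$-flow by Theorem \ref{theorem:devos}. Thus each $H$ that is not $3$-edge colorable gives a counterexample to (\ref{equation:main}) for $n=3$. These counterexamples do not contain the obstruction of \cite[Theorem 3.4]{litjens}.

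\subsection{The case $n=2$}

Let $C$ be a directed cycle in an embedded cubic graph. At each vertex of $C$, the third half-edge lies to the left or to the right of $C$. Let $\lambda(C)$ and $\rho(C)$ count the vertices of these two kinds.

\begin{lemma}\label{lemma:twofactor}
An embedded cubic graph has a nowhere-identity dihedral $2$-flow if and only if it has a $2$-factor in which $\lambda(C)$ and $\rho(C)$ are even for every cycle $C$.
\end{lemma}
\begin{proof}
Consider such a flow. At each vertex, an even number of the three half-edges have entry $\pm1$. The entries are not all $0$, as that would give three reflections. So the edges with value $s$ form a perfect matching, and the other edges form a $2$-factor with entries $\pm1$.

Direct a cycle $C$ of this $2$-factor. If the edge entering a vertex has value $g$, the flow condition says that the leaving edge has value $sg$ or $gs$, depending on the side of the matching edge. Going once around $C$ from $g=(\eps,a)$, and naming the sides suitably, we obtain
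\[
(\eps,a)=s^{\lambda(C)}\,g\,s^{\rho(C)}=\big((-1)^{\lambda(C)+\rho(C)}\eps,\ (-1)^{\lambda(C)}a\big).
\]
Since $a\neq0$, this holds exactly when $\lambda(C)$ and $\rho(C)$ are even.

Conversely, given such a $2$-factor, put $s$ on the remaining edges. Put $(1,1)$ on one edge of each cycle, and propagate by the rule above.
\end{proof}

\noindent The next theorem answers \cite[Question 3.9]{litjens}, where the flows are phrased as special $4$-edge colorings.

\begin{theorem}
It is NP-complete to decide whether a given embedded cubic graph has a nowhere-identity dihedral $2$-flow.
\end{theorem}
\begin{proof}
Let $H$ be a simple cubic graph. Replace each vertex by a copy of $K_{2,3}$ with classes $\{x,y\}$ and $\{t_1,t_2,t_3\}$, attaching the three old edges to $t_1,t_2,t_3$. Embed the resulting graph $\Gamma$ arbitrarily.

If $\Gamma$ has a nowhere-identity dihedral $2$-flow, then by Lemma \ref{lemma:twofactor} it has a $2$-factor with even cycles, and so a $3$-edge coloring. Each color class is a perfect matching and each copy of $K_{2,3}$ has five vertices. So each color occurs on one of the three edges leaving the copy, and $H$ is $3$-edge colorable.

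Conversely, suppose that $H$ has a $2$-factor with even cycles. A cycle that enters a copy at $t_1$ and leaves it at $t_2$ can be routed through all five vertices, as $t_1xt_3yt_2$ or as $t_1yt_3xt_2$. This gives a $2$-factor of $\Gamma$ with even cycles. Record at each vertex the cyclic triple (entering edge, leaving edge, third edge). Passing from one route to the other reverses this triple at $t_1,t_2,t_3$ and preserves it at $x$ and $y$. So it changes the parity of $\lambda(C)$. We can therefore make $\lambda(C)$ even for each cycle $C$, and then $\rho(C)$ is even as well.
\end{proof}

Litjens conjectured that every $3$-edge colorable cubic graph has a nowhere-identity dihedral $2$-flow in some embedding of minimum genus \cite[Conjecture 5.1]{litjens}. The Heawood graph is a counterexample. It is cubic and bipartite, hence $3$-edge colorable, and it has $14$ vertices, girth $6$ and minimum genus $1$.

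\begin{proposition}
No embedding of the Heawood graph in the torus has a nowhere-identity dihedral $2$-flow.
\end{proposition}
\begin{proof}
By Euler's formula there are seven faces. Their lengths sum to $42$, so each is bounded by a $6$-cycle. We claim that any two faces share exactly one edge. Edges shared by two faces are pairwise disjoint, since the graph is cubic. If two faces shared at least two edges, the union of their boundaries would have at most $10$ edges and a cycle space of dimension at least $3$. In a $3$-dimensional subspace, each of the seven nonzero elements has at least six edges, and each edge lies in at most four of them. This gives $42\leq40$, which is false. So each face is adjacent to six different faces, proving the claim.

Suppose that there is a $2$-factor as in Lemma \ref{lemma:twofactor}. It cannot consist of a $6$-cycle and an $8$-cycle: the $6$-cycle has no chord, so the $8$-cycle would have one, contradicting the girth. Hence it is a Hamiltonian cycle $C$.

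Make each face a regular hexagon, so that the torus is flat. At each vertex, $C$ turns through $\pi/3$ away from the third half-edge. Its total turning is therefore $\pm(\lambda(C)-\rho(C))\pi/3$.

If $C$ is not contractible, lift it to a simple closed curve in the covering cylinder given by its homotopy class. There it bounds an annulus together with a closed geodesic, so its total turning is $0$ by the Gauss--Bonnet theorem. Then $\lambda(C)=\rho(C)=7$, which is odd.

If $C$ bounds a disk, the Gauss--Bonnet theorem shows that ten third half-edges point out of the disk and four point into it. The disk then contains two chords and three faces. Two of these faces share no edge, contradicting the claim.
\end{proof}

\noindent The conjecture does hold for planar graphs. In a plane cubic graph, take a $2$-factor with even cycles. Each cycle encloses an even number of vertices, so an even number of its third half-edges point inwards, and Lemma \ref{lemma:twofactor} applies. By the four color theorem, this answers \cite[Question 5.1]{litjens} positively for bridgeless plane cubic graphs. Those with a bridge are excluded by Lemma \ref{lemma:plane}.

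\section{Positive results}\label{section:pos}

\subsection{Lifting flows modulo $3$}

The two lemmas of this subsection are variants of known results. Xu and Zhang \cite{xuzhang} proved that a bridgeless bidirected graph with a nowhere-zero $\Z_3$-flow has a nowhere-zero $3$-flow. Flows with zeros are treated in \cite{cllz}, and graphs with bridges in \cite[Theorem 3.2]{dllzz}. The replacement of bridges by loops below is taken from \cite{dllzz}; see \cite{eh} for a recent use of it modulo $6$. We need to allow zeros and bridges together and to control two edges at once, so we include proofs.

We use the following theorem of Edmonds and Johnson \cite{ej}; see \cite[Chapter 36]{schrijver}. For $U\subseteq V$, the set of edges with exactly one end in $U$ is written $\delta(U)$.

\begin{theorem}\label{theorem:ej}
Let $M$ be the incidence matrix of a bidirection, and let $b\in\Z^V$. The convex hull of $\{y\in\{0,1\}^E\mid My=b\}$ consists of the $x\in[0,1]^E$ that satisfy $Mx=b$ and
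\begin{equation}\label{equation:blossom}
\sum_{e\in\delta(U)\setminus F}x(e)+\sum_{e\in F}(1-x(e))\geq1
\end{equation}
for all $U\subseteq V$ and $F\subseteq\delta(U)$ such that $|F|+\sum_{v\in U}b(v)$ is odd.
\end{theorem}

\begin{lemma}\label{lemma:lift}
Let $\tau$ be a bidirection of a bridgeless graph and $\psi$ a $\Z_3$-valued $\tau$-flow. There is a probability distribution on the integer $\tau$-flows $a$ with $a\equiv\psi\pmod3$ and $|a|\leq3$ such that, for each edge $e$ with $\psi(e)\neq0$,
\[
\Pr\big(|a(e)|=1\big)=\tfrac23\qquad\text{and}\qquad\Pr\big(|a(e)|=2\big)=\tfrac13.
\]
\end{lemma}
\begin{proof}
Replace each edge with $\psi(e)=0$ by two parallel copies, with the same signs and with values $1$ and $-1$. Then, on each edge with value $-1$, negate the value and both signs. The new graph is bridgeless, and the all-one vector $\mathbf1$ is a flow modulo $3$ on it. So its incidence matrix satisfies $M\mathbf1=3b$ with $b$ integral, and $x:=\frac13\mathbf1$ satisfies $Mx=b$.

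Adding the rows of $M\mathbf1=3b$ over $U$ shows that $\sum_{v\in U}b(v)\equiv|\delta(U)|\pmod2$. Hence $|\delta(U)|+|F|$ is odd for every pair $U,F$ occurring in (\ref{equation:blossom}). This number is not $1$, because there is no bridge. So the left-hand side of (\ref{equation:blossom}), which equals $(|\delta(U)|+|F|)/3$, is at least $1$.

By Theorem \ref{theorem:ej}, $x$ is the expectation of a random $y\in\{0,1\}^E$ with $My=b$. Then $\mathbf1-3y$ is an integer flow, and on each edge it equals $1$ with probability $2/3$ and $-2$ with probability $1/3$. Undo the sign changes, and merge each pair of copies by adding their values. A merged edge receives a value in $\{1,-2\}+\{-1,2\}=\{0,3,-3\}$, as required.
\end{proof}

Now let $\psi$ be a $\Z_3$-valued $\tau$-flow on an arbitrary graph, and suppose that $\psi$ is nonzero on all bridges. For a $2$-edge-connected component $B$, define a bridgeless graph $B^*$ as follows. For each bridge $e$ with a half-edge $h$ at a vertex of $B$, add to $B$ a loop $\ell_{B,e}$ at that vertex. Give both of its half-edges the sign $\tau(h)$, and set $\psi(\ell_{B,e}):=-\psi(e)$. Since $-2\psi(e)=\psi(e)$ in $\Z_3$, this makes $\psi$ a flow on $B^*$. An integer flow $a$ on $B^*$ satisfies the original equations at the vertices of $B$ if we put
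\begin{equation}\label{equation:double}
a(e):=2\,a(\ell_{B,e}).
\end{equation}

\begin{lemma}\label{lemma:liftbridges}
In this situation there is an integer $\tau$-flow $a\equiv\psi\pmod3$ with $|a(e)|\in\{2,4\}$ on bridges and $|a(e)|\leq3$ on all other edges.
\end{lemma}
\begin{proof}
Root the tree of $2$-edge-connected components. We choose an integer flow on each $B^*$ by Lemma \ref{lemma:lift}, treating parents before children. Let $e$ join $B$ to its parent $B'$. The value already chosen on $\ell_{B',e}$ is one of the two elements of $\{\pm1,\pm2\}$ that are congruent to $-\psi(e)$. Each of these two occurs on $\ell_{B,e}$ with positive probability. So we can choose the flow on $B^*$ such that the two loops have the same value. Now (\ref{equation:double}) defines $a$ consistently on the bridges, and $a(e)\equiv-2\psi(e)\equiv\psi(e)\pmod3$.
\end{proof}

\subsection{The case $n\geq5$}

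We first prove a more precise existence statement.

\begin{theorem}\label{theorem:precise}
An embedded graph without a plane-sided bridge has a nowhere-identity $\D$-flow whose entries satisfy
\[
|a(e)|\leq\begin{cases}4&\text{if $e$ is a bridge,}\\3&\text{if $e$ carries a reflection,}\\2&\text{otherwise.}\end{cases}
\]
\end{theorem}
\begin{proof}
Theorem \ref{theorem:devos} gives a nowhere-identity $D_6$-flow $(\eps_R,\psi)$. By Lemma \ref{lemma:dictionary}, $R$ is even and $\psi$ is a $\Z_3$-valued $\tau_R$-flow with no zero outside $R$. No bridge lies in $R$, so Lemma \ref{lemma:liftbridges} applies and yields an integer $\tau_R$-flow $a\equiv\psi\pmod3$. Outside $R$, the values of $a$ are not divisible by $3$, and so they differ from $0$ and $\pm3$. By Lemma \ref{lemma:dictionary} again, $(\eps_R,a)$ is the required flow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
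Item 1 implies item 2 because $\D^{<5}\subseteq\D^{<n}$. Item 2 implies item 3 by reduction modulo $n$, and item 3 trivially implies item 4. Lemma \ref{lemma:plane} shows that item 4 implies item 5. Finally, item 5 implies item 1 by Theorem \ref{theorem:precise}.

For sharpness we use the example of \cite[Section 3.1]{litjens}, which is $K_{1,3}$ with a handle added at each leaf. It has no plane-sided bridge. In a nowhere-identity dihedral $4$-flow, all three bridges would carry $(1,\pm2)$ by Lemma \ref{lemma:bridge}, and the condition at the central vertex would fail.
\end{proof}

\subsection{The case $n=4$}

Let $B$ be a $2$-edge-connected component of an embedded graph $\Gamma$. A \textit{local solution} at $B$ consists of an even set $R\subseteq E(B)$ and integers $a(e)$, for the edges of $B$ and the bridges incident with $B$, such that:
\begin{itemize}
\item the equations (\ref{equation:tau}) for $\tau_R$ hold at the vertices of $B$;
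\item $|a|\leq3$ everywhere, $a\neq0$ outside $R$, and $|a|=2$ on the bridges.
\end{itemize}

\begin{lemma}\label{lemma:glue}
If there is a local solution at every $2$-edge-connected component, then $\Gamma$ has a nowhere-identity dihedral $4$-flow.
\end{lemma}
\begin{proof}
Negating $a$ turns a local solution into another one. Working outwards from a root of the tree of components, we can thus make the local solutions agree on all bridges. Let $R$ be the union of their even sets. By (\ref{equation:tauR}), the signs $\tau_R$ at the vertices of $B$ depend only on $R\cap E(B)$. So Lemma \ref{lemma:dictionary} applies.
\end{proof}

\begin{lemma}\label{lemma:twobridges}
If $\Gamma$ has no plane-sided bridge and $B$ is incident with at most two bridges, then there is a local solution at $B$.
\end{lemma}
\begin{proof}
Take a nowhere-identity $D_6$-flow $(\eps_R,\psi)$ on $\Gamma$, and form $B^*$ for $\tau_R$ and $\psi$. There are at most two new loops. In the distribution of Lemma \ref{lemma:lift}, each has value $\pm2$ with probability $1/3$. So some flow $a$ in this distribution has value $\pm1$ on all new loops. Extended by (\ref{equation:double}), it forms a local solution together with $R\cap E(B)$.
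\end{proof}

\begin{lemma}\label{lemma:genuszero}
If $\Gamma$ has a nowhere-identity $D_8$-flow and $B$ has genus zero, then there is a local solution at $B$.
\end{lemma}
\begin{proof}
Let $(\eps_R,\psi)$ be the flow. By Lemma \ref{lemma:bridge}, $\psi=2$ on all bridges and $R\cap E(B)$ is even. As $B$ is plane, we can color its faces with $\pm1$ so that the color changes exactly across the edges of $R$. For a half-edge $h$ of $\Gamma$ at a vertex of $B$, let $c(h)$ be the color of the face of $B$ containing the corner that precedes $h$. Then (\ref{equation:tauR}) reads
\[
\tau_R(h_i)=c(h_1)\,\kappa_R(h_i)\,c(h_i).
\]
After multiplying the equation at each vertex by $c(h_1)$, the coefficient of a half-edge $h$ is $\kappa_R(h)c(h)$.

Let $h,h'$ be the half-edges of an edge $e$ of $B$. The corners preceding them lie on opposite sides of $e$, so $c(h)c(h')=\eps_R(e)$. Also $\kappa_R(h)\kappa_R(h')=-\eps_R(e)$. The two coefficients of $e$ are therefore opposite, and they define an ordinary orientation of $B$.

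Attach the far ends of all bridges at $B$ to one new vertex, and orient these edges according to their coefficients at $B$. Then $\psi$ is an ordinary $\Z_4$-flow on the resulting graph, since the equation at the new vertex follows from the others. Theorem \ref{theorem:tutte} gives an integer flow $a\equiv\psi\pmod4$ with $|a|\leq3$. It is nonzero outside $R$ and equals $\pm2$ on the bridges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:four}]
The first part follows from Lemmas \ref{lemma:glue} and \ref{lemma:twobridges}. For the second, suppose that $\Gamma$ has a nowhere-identity $D_8$-flow. By Lemma \ref{lemma:plane} it has no plane-sided bridge. So Lemma \ref{lemma:twobridges} or Lemma \ref{lemma:genuszero} gives a local solution at each component, and Lemma \ref{lemma:glue} completes the proof.
\end{proof}

\subsection{Counting}

Kochol \cite{kochol} proved that the nowhere-zero $n$-flows of a graph are counted by a polynomial in $n$. The dihedral analogue was asked for in \cite{gkrv} and left open in \cite[Section 3.3]{litjens}. Lemma \ref{lemma:dictionary} makes it accessible to the lattice point method that Beck and Zaslavsky \cite{bz} used for signed graphs.

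\begin{theorem}
For every embedded graph, the number of nowhere-identity dihedral $n$-flows is a quasi-polynomial in $n\geq2$ whose period divides $2$.
\end{theorem}
\begin{proof}
For $R$ even and $S\subseteq E\setminus R$, let $P_{R,S}$ be the polytope of real solutions $a\in[-1,1]^E$ of (\ref{equation:tau}), with $\tau=\tau_R$, that vanish on $S$. By Lemma \ref{lemma:dictionary} and inclusion--exclusion, the number in question is
\[
\sum_{R\text{ even}}\ \sum_{S\subseteq E\setminus R}(-1)^{|S|}\,\big|\Z^E\cap(n-1)P_{R,S}\big|.
\]
By Ehrhart's theorem, it suffices to show that every extreme point $a$ of $P_{R,S}$ is half-integral.

Consider the subgraph formed by the edges with $a(e)\notin\Z$. The corresponding columns of the incidence matrix are linearly independent, so no component of this subgraph has more edges than vertices. By (\ref{equation:tau}) it has no vertex of degree one. Hence its components are cycles. The square submatrix belonging to a cycle has determinant $0$ or $\pm2$, and $0$ is excluded by independence. Cramer's rule gives $2a\in\Z^E$.
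\end{proof}

\section{Further research}\label{section:fr}

Statement (\ref{equation:main}) is false for $n=2,3$ and true for $n\geq5$. A complete classification requires an answer to the following question, which we were unable to give.

\begin{question}
Does every embedded graph with a nowhere-identity $D_8$-flow have a nowhere-identity dihedral $4$-flow?
\end{question}

\noindent By Theorem \ref{theorem:four}, a counterexample must have a $2$-edge-connected component of positive genus that is incident with at least three bridges.

For bridgeless graphs, (\ref{equation:main}) is now known for all $n\geq4$. The least $n$ for which all bridgeless embedded graphs have a nowhere-identity dihedral $n$-flow is $3$ or $4$, and we do not know which.

\begin{question}
Does every bridgeless embedded graph have a nowhere-identity dihedral $3$-flow?
\end{question}

\noindent In the flow of Theorem \ref{theorem:precise}, only reflections can then violate the required bound. By Lemma \ref{lemma:lift}, it would be enough to find a nowhere-identity $D_6$-flow in which the edges with nonzero entry form a subgraph without bridges.

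\end{document}
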